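\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\title{On glued trees with large size-Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
The size-Ramsey number $\hat r(H)$ is the least number of edges in a graph which has a
monochromatic copy of $H$ however its edges are colored red and blue.
Improving a bound of R\"odl and Szemer\'edi, Tikhomirov proved that some $n$--vertex graphs
$H$ of maximum degree at most three satisfy $\hat r(H)\geq cn\exp(c\sqrt{\log n})$.
We give a shorter, self-contained proof. The components of $H$ are taken to be quotients of
one binary tree, and the coloring is found and verified by a single double count.
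\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ is \emph{Ramsey} for a graph $H$ if each red--blue coloring of the edges of $G$
produces a monochromatic copy of $H$. The size-Ramsey number $\hat r(H)$, introduced in
\cite{EFRS}, is the least positive integer $m$ for which some graph with $m$ edges is Ramsey for $H$.
Beck \cite{Beck} raised the question whether $\hat r(H)=O(n)$ for $n$--vertex graphs $H$ of
bounded degree. R\"odl and Szemer\'edi \cite{RS} found counterexamples of maximum degree three,
with $\hat r(H)\geq cn(\log n)^{1/60}$. They conjectured that, for each fixed $\Delta\geq3$, the largest
size-Ramsey number of an $n$--vertex graph of maximum degree $\Delta$ eventually lies between
$n^{1+\varepsilon}$ and $n^{2-\varepsilon}$, where $\varepsilon=\varepsilon(\Delta)>0$.

The upper estimate was proved in \cite{KRSS}, and better exponents can be found in
\cite{CNT,DP,CDMM}. The lower estimate is still open (see \cite{Conlon,CDMM}).
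The strongest result towards it is the following, and our aim is to give it a simpler proof.

\begin{theorem}[Tikhomirov \cite{Tik}]\label{main}
There is an absolute constant $c>0$ such that, for each $n\geq1$, some $n$--vertex graph $H$
of maximum degree at most three satisfies
$$
\hat r(H)\geq cn\exp\big(c\sqrt{\log n}\big).
$$
\end{theorem}

For large $n$ our graph $H$ is bipartite, and the proof gives $c=1/7$.

We keep two ideas from earlier work. R\"odl and Szemer\'edi build $H$ from many rooted
components, and color red the edges at vertices of high degree and at the possible roots of one
component. Tikhomirov chooses the components independently at random, with radius of order
$\sqrt{\log n}$, and takes a union bound over the balls of that radius in graphs of small degree.
The simplifications are as follows.

First, a component in \cite{Tik} is a binary tree together with a random cycle through its leaves,
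and the probability of embedding it is estimated by exposing the cycle edge by edge.
We add no edges to the tree, and instead glue its leaves in pairs. The gluing can then be read off
from the way the tree is mapped into the host graph, so the exposure argument disappears.
(Trees glued along their leaves are familiar from the study of quantum walks \cite{CFG}.)

Second, \cite{Tik} treats the two kinds of red edges separately. It bounds in turn the number of
possible roots, the number of low-degree edges at these roots, and the number of components
using such an edge, and then compares two estimates for the number of high-degree vertices.
We count the roots and the high-degree vertices together, in \eqref{double} below, and use only
that they cover the red edges. For this it is enough that no vertex serves as a root for more than
a $1/d$ fraction of the components, where $d$ is the degree threshold. This is weaker than the
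property used in \cite{Tik}, and the union bound establishing it comes down to the inequality $4e<d$.

\section{Proof of Theorem~\ref{main}}

\begin{defi}
Let $k\geq1$ be an integer, let $s=2^k$, and let $T$ be the complete rooted binary tree of depth $k+1$.
Denote by $x_1,\dots,x_s$ the leaves descending from one child of the root, and by
$y_1,\dots,y_s$ those descending from the other. For a permutation $\pi$ of $\{1,\dots,s\}$,
let $U_\pi$ be the rooted graph obtained from $T$ by identifying $x_a$ with $y_{\pi(a)}$
for every $a\leq s$ (see Figure~\ref{fig}).
We say that $U_\pi$ {\bf sits at} a vertex $v$ of a graph $F$ if some embedding
(injective homomorphism) of $U_\pi$ into $F$ sends the root to $v$.
\end{defi}

\begin{Remark}
The graph $U_\pi$ is bipartite and has maximum degree three. It has $3s-1$ vertices,
all within distance $k+1$ of the root, and, like $T$, it has $4s-2$ edges.
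\end{Remark}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,
  dot/.style={circle,fill,inner sep=2pt},
  box/.style={draw,rounded corners,inner sep=3pt,font=\small}]
\node[box] (o) at (0,-2.2) {root};
\node[box] (z1) at (0,1.2) {$x_1=y_1$};
\node[box] (z2) at (0,0.4) {$x_2=y_3$};
\node[box] (z3) at (0,-0.4) {$x_3=y_2$};
\node[box] (z4) at (0,-1.2) {$x_4=y_4$};
\node[dot] (l) at (-4,0) {};
\node[dot] (l1) at (-2.5,0.8) {};
\node[dot] (l2) at (-2.5,-0.8) {};
\node[dot] (r) at (4,0) {};
\node[dot] (r1) at (2.5,0.8) {};
\node[dot] (r2) at (2.5,-0.8) {};
\draw (o) to[out=180,in=-90] (l);
\draw (o) to[out=0,in=-90] (r);
\draw (l1)--(l)--(l2) (r1)--(r)--(r2);
\draw (z1.west)--(l1)--(z2.west) (z3.west)--(l2)--(z4.west);
\draw (z1.east)--(r1)--(z3.east) (z2.east)--(r2)--(z4.east);
\end{tikzpicture}
\caption{The graph $U_\pi$ for $k=2$ and the transposition $\pi=(2\;3)$.}
\label{fig}
\end{figure}

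\begin{lemma}\label{count}
Let $d\geq1$, and let $v$ be a vertex of a graph $F$ whose degrees are at most $d$.
Then $U_\pi$ sits at $v$ for at most $d^{4s}$ permutations $\pi$.
\end{lemma}
\begin{proof}
Composing the gluing $T\to U_\pi$ with an embedding of $U_\pi$ at $v$ gives a homomorphism
$f:T\to F$ which sends the root to $v$. It determines $\pi$, because $f(x_a)=f(y_b)$ exactly
when $b=\pi(a)$. There are at most $d^{4s}$ such homomorphisms, as each of the $4s-2$ non-root
vertices must go to a neighbor of the image of its parent.
\end{proof}

\begin{cor}\label{family}
Suppose that $d:=s^{1/5}\geq16$, and let $h\geq d^{2k+4}$ be an integer. There are permutations
$\pi_1,\dots,\pi_h$ such that, for every graph $F$ with degrees at most $d$ and every vertex
$v$ of $F$, the graph $U_{\pi_i}$ sits at $v$ for at most $h/d$ indices $i$.
\end{cor}
\begin{proof}
Only the ball of radius $k+1$ around $v$ matters, and it has at most $d^{k+2}\leq\sqrt h$ vertices.
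So it suffices to consider $v=1$ and graphs $F$ on the vertex set
$\{1,\dots,\lfloor\sqrt h\rfloor\}$, of which there are at most $2^h$.

Choose $\pi_1,\dots,\pi_h$ independently and uniformly. Fix such an $F$ with degrees at most $d$,
and a set $I\subset\{1,\dots,h\}$ with $|I|>h/d$. By Lemma~\ref{count} and the bound
$s!\geq(s/e)^s=(d^5/e)^s$, the probability that $U_{\pi_i}$ sits at $v$ for all $i\in I$ is at most
$$
\big(d^{4s}/s!\big)^{|I|}\leq (e/d)^{s|I|}\leq (e/d)^h .
$$
The sum over all $F$ and $I$ is at most $2^h\cdot2^h\cdot(e/d)^h=(4e/d)^h<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\hat r(H)\geq1$ for every $H$, decreasing $c$ takes care of any bounded range of $n$.
We therefore assume that $n\geq2^{400}$, and put
$$
k:=\big\lfloor\sqrt{\log_2 n}\big\rfloor\geq20,\qquad s:=2^k,\qquad
d:=2^{k/5}\geq16,\qquad h:=\Big\lfloor\frac{n}{3s}\Big\rfloor .
$$
Then $h\geq2^{k^2-k-2}\geq d^{2k+4}$, so Corollary~\ref{family} provides permutations
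$\pi_1,\dots,\pi_h$. Let $H$ be the disjoint union of $U_{\pi_1},\dots,U_{\pi_h}$, padded with
isolated vertices to have $n$ vertices. It has $h(4s-2)\geq3s(h+1)>n$ edges.

Suppose that a graph $G$ with $m$ edges is Ramsey for $H$. Let $F$ be the subgraph induced by the
vertices of degree at most $d$ in $G$, and for $i\leq h$ set
$$
X_i:=\{v\in V(G):\ \deg_G(v)>d\}\ \cup\ \{v\in V(F):\ U_{\pi_i}\text{ sits at $v$ in $F$}\}.
$$
Each vertex $v$ lies in at most $\frac hd\deg_G(v)$ of these $h$ sets. Indeed, this is trivial
if $\deg_G(v)>d$, it follows from Corollary~\ref{family} if $1\leq\deg_G(v)\leq d$, and an isolated
vertex lies in none of them. Hence
\begin{equation}\label{double}
\sum_{i=1}^h|X_i|\leq\frac hd\sum_{v\in V(G)}\deg_G(v)=h\cdot\frac{2m}{d},
\end{equation}
and we may fix $i$ with $|X_i|\leq 2m/d$.

Color an edge of $G$ red if it meets $X_i$, and blue otherwise. A blue copy of $U_{\pi_i}$ would
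avoid $X_i$. It would therefore lie in $F$, which puts its root in $X_i$, a contradiction.
So there is no blue copy of $H$, and there must be a red one. All of its edges meet $X_i$,
and at most three of them meet any one vertex. Thus $n\leq3|X_i|\leq6m/d$, which gives
\[
m\geq\frac{dn}{6}\geq\frac n7\cdot2^{\frac15\sqrt{\log_2n}}
\geq\frac n7\exp\Big(\frac17\sqrt{\log n}\Big).\qedhere
\]
\end{proof}

\end{document}
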